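# A short proof of the condensation of fermion pairs in a domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Lemm and Simon derived the Gross–Pitaevskii functional with Dirichlet boundary conditions from low-density BCS theory on a bounded Lipschitz domain, and computed the critical chemical potential. We give a short, self-contained proof of both results. We read off the order parameter at the position of one particle instead of at the center of mass. It then satisfies the Dirichlet condition exactly, and the lower bound needs no geometry. The upper bound needs only local translations. The proof also improves the error term and removes the convexity assumption from the description of approximate minimizers.

## 1. Introduction

### 1.1 Setting

Let $d\in\{1,2,3\}$ and let $\Omega\subset\mathbb R^d$ be nonempty, bounded and open. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ is the $L^2$ norm. The assumptions on the potentials are those used in [FLS].

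* $V\in L^1_{\rm loc}(\mathbb R^d)$ is real, even and infinitesimally form-bounded with respect to $-\Delta$. The bottom of the spectrum of $-\Delta+V$ is an isolated eigenvalue $-E_b<0$. This eigenvalue is simple, and $a$ denotes its positive, even, normalized eigenfunction.
* $W\in L^{p_W}(\Omega)$ is real, where $p_W\ge2$ if $d=1$, $p_W>2$ if $d=2$, and $p_W\ge3$ if $d=3$.

The word "isolated" is implicit in [FLS], whose proof uses the spectral gap. It cannot simply be dropped: for $a=c(1+|s|^2)^{-d/3}$ and $V=\Delta a/a-1$, the constant $g$ below is infinite.

An *admissible state* is an operator on $L^2(\Omega)\oplus L^2(\Omega)$ of the form
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad \operatorname{Tr}(1-\Delta_\Omega)\gamma<\infty .$$
Here $\Delta_\Omega$ is the Dirichlet Laplacian, the bar is complex conjugation, and traces are understood in the form sense. For $h>0$ put $\mathfrak h=-h^2\Delta_\Omega+h^2W-\mu$ and
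$$\mathcal E^{\rm BCS}_\mu(\Gamma)=\operatorname{Tr}\mathfrak h\gamma+\iint V\Big(\frac{x-y}h\Big)|\alpha(x,y)|^2\,dx\,dy .$$
Let $E^{\rm BCS}_\mu$ be the infimum over admissible states. The state $\gamma=\alpha=0$ shows that $E^{\rm BCS}_\mu\le0$. The critical chemical potential is $\mu_c(h)=\inf\{\mu<0:E^{\rm BCS}_\mu<0\}$.

With $\hat a(p)=\int e^{-ip\cdot s}a(s)\,ds$, the Gross–Pitaevskii (GP) functional is
$$\mathcal E^{\rm GP}_D(\psi)=\int_\Omega\Big(\tfrac14|\nabla\psi|^2+(W-D)|\psi|^2+g|\psi|^4\Big),\qquad g=\int(p^2+E_b)|\hat a(p)|^4\frac{dp}{(2\pi)^d}.$$
Let $E_D^{\rm GP}$ be its infimum over $H^1_0(\Omega)$, and let $D_c=\inf\operatorname{spec}(-\frac14\Delta_\Omega+W)$.

### 1.2 Results

**Theorem 1.** *Let $\Omega$ be a bounded Lipschitz domain, let $D\in\mathbb R$, and put $\mu=-E_b+Dh^2$ and $\omega=h\log(1/h)$. There is a constant $C$ such that the following holds for all small $h$.*

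**(a)** $\ 0\le\mu_c(h)+E_b-D_ch^2\le Ch^2\omega$.

**(b)** $\ -Ch\le h^{d-4}E^{\rm BCS}_\mu-E^{\rm GP}_D\le C\omega$.

**(c)** *Let $\Gamma$ be admissible with $\mathcal E^{\rm BCS}_\mu(\Gamma)\le E^{\rm BCS}_\mu+\epsilon h^{4-d}$, where $0\le\epsilon\le1$. Then*
$$\alpha(x,y)=h^{1-d}\,\psi\Big(\frac{x+y}2\Big)\,a\Big(\frac{x-y}h\Big)+\xi\Big(\frac{x+y}2,x-y\Big),\tag{1}$$
*where $\psi\in H^1_0(\Omega)$ and $\xi\in H^1_0\big(\frac{\Omega+\Omega}2\times\mathbb R^d\big)$ satisfy*
$$\mathcal E^{\rm GP}_D(\psi)\le E^{\rm GP}_D+\epsilon+C\omega,\qquad \|\xi\|^2+h^2\|\nabla\xi\|^2\le Ch^{4-d}.$$

Theorem 1 is proved in Sections 2–5. Section 6, which is not needed for that proof, establishes the following complement.

**Theorem 2.** *In Theorem 1 one may replace $\omega$ by $h$, and the resulting error $O(h^3)$ in (a) is optimal in general. For an arbitrary bounded open set $\Omega$, Theorem 1 holds with $\omega$ replaced by $o(1)$.*

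### 1.3 Previous results

Hainzl and Seiringer [HS] derived GP theory from BCS theory for periodic systems, using the methods of [FHSS]. Bräunlich, Hainzl and Seiringer [BHS] gave a simpler derivation on $\mathbb R^3$, including direct and exchange terms, with ideas from [HSch]. Calignano and Correggi [CC] treated trapping potentials on $\mathbb R^3$. None of these settings has a boundary.

For domains, the best result and the only proof that I know are due to Frank, Lemm and Simon [FLS, Main results 1 and 2]. They prove (a) and (b) with two-sided errors $O(h^{2+\nu})$ and $O(h^\nu)$, respectively. They prove (c), with error $O(h^\nu)$, for convex $\Omega$. Their exponent is
$$\nu=\min\{d/2,\;c_\Omega-\sigma\},$$
where $c_\Omega\in(0,1]$ is a Hardy constant of $\Omega$ and $\sigma>0$ is arbitrarily small. Since $\nu<1$, and $\frac{\Omega+\Omega}2=\Omega$ for convex $\Omega$, Theorem 1 contains both of their main results.

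Their order parameter is a function of the center of mass and therefore lives on $\frac{\Omega+\Omega}2$. It must be shown to decay outside $\Omega$ and then be cut off. The GP energy must then be shown to be continuous under exterior and interior approximation of $\Omega$. This uses Davies' boundary decay estimates and a Hardy inequality that is uniform along a specially constructed family of exterior domains. The quartic term is handled by the four-body semiclassical expansion of [BHS].

### 1.4 What is new, and what is borrowed

The proof below has three simplifications.

1. **The lower bound needs no geometry.** We describe a pair by $(y,x-y)$. Since $y\in\Omega$, the order parameter lies in $H^1_0(\Omega)$ automatically, and the sharp kinetic constant $\frac14$ is retained. There are no exterior domains, no cutoff, and no distinction between convex and non-convex domains.
2. **One expansion gives both bounds.** In these coordinates $W$ produces no cross term. The leading part of $\alpha$ is a Fourier multiplier times a multiplication operator, so its quartic energy is an explicit two-point integral.
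3. **The upper bound uses only translations.** Any $H^1_0$ function can be pushed a distance $t$ into $\Omega$ at cost $O(t)$. This requires no Hardy inequality, Euler–Lagrange equation or boundary decay estimate.

The one-particle order parameter and the first inequality in (10) appear in the periodic setting in [HS, Section 4], following [FHSS], where they serve to prove a priori bounds. Our observation is that they also settle the boundary problem and lead directly to the sharp energy.

The inequality in Lemma 3(i) appears in [FLS]. The projection in Lemma 3(ii) is mentioned in [BHS], and the use of the Schatten class $\mathfrak S^6$ comes from there too. Local translations go back to Nirenberg and were applied to Lipschitz domains in [Sa, SS].

All these ingredients are proved below. Beyond basic Sobolev space and spectral theory, we use only Hölder's inequality for the Schatten norms, their monotonicity in the exponent, and the Kato–Seiler–Simon inequality [Si, Theorem 4.1]:
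$$\|m(-i\nabla)\,\psi(x)\|_{\mathfrak S^q}\le(2\pi)^{-d/q}\|m\|_q\|\psi\|_q,\qquad 2\le q<\infty. \tag{2}$$

## 2. Preliminaries

Throughout, $\mu=-E_b+Dh^2$ and $h$ is small. Constants may depend on $V,W,\Omega$ and are uniform for $D$ in bounded sets. We often use $\|f(\cdot+z)-f\|\le|z|\,\|\nabla f\|$.

**The external field.** The Hölder, Sobolev and Poincaré inequalities give
$$\|f\|+\|f\|_6+\|(W-D)f\|\le C\|\nabla f\|,\qquad f\in H^1_0(\Omega).\tag{3}$$
Put $U(f)=\int\big((W-D)|f|^2+g|f|^4\big)$. By (3) and Cauchy–Schwarz, for $f_1,f_2\in H_0^1(\Omega)$,
$$|U(f_1)-U(f_2)|\le C(M+M^3)\|f_1-f_2\|\qquad\text{if }\|\nabla f_1\|,\|\nabla f_2\|\le M.\tag{4}$$
Let $K=-h^2\Delta+E_b$ on $L^2(\mathbb R^d)$. Since $h^2\|\nabla f\|\|f\|\le Ch\|K^{1/2}f\|^2$, (3) also gives
$$0\le(1-Ch)K\le\mathfrak h\le(1+Ch)K\qquad\text{as forms on }H^1_0(\Omega).\tag{5}$$

**The bound state.** For $f\in H^1(\mathbb R^d)$ let
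$$L[f]=\int\big(|\nabla f|^2+(V+E_b)|f|^2\big)\ge0 .$$
Adding a multiple of $a$ to $f$ does not change $L[f]$. Form-boundedness and the spectral gap give
$$\|\nabla f\|^2\le2L[f]+C\|f\|^2,\qquad \|f-\langle a,f\rangle a\|_{H^1}^2\le CL[f].\tag{6}$$
If $F$ is real, bounded and Lipschitz, testing the eigenvalue equation with $F^2a$ gives
$$L[Fa]=\int|\nabla F|^2a^2.\tag{7}$$

We recall Agmon's argument for exponential decay. For $F=e^{\kappa\min(|s|,n)}$ and any $r>0$, (6) and (7) yield
$$\|Fa\|_{H^1}\le C\kappa\|Fa\|+C\langle a,Fa\rangle\le C\big(\kappa+\|a1_{|s|>r}\|\big)\|Fa\|+Ce^{\kappa r}.$$
Fix $\kappa>0$ small and $r$ large, absorb the first term on the right, and let $n\to\infty$. We obtain
$$\int e^{2\kappa|s|}\big(a^2+|\nabla a|^2\big)\,ds<\infty.\tag{8}$$
In particular $(1+|s|)a$ and $\nabla a$ are integrable. Hence the real function
$$m(p)=(p^2+E_b)^{1/2}\,\hat a(p)$$
lies in $L^2\cap L^\infty$, and $0<g<\infty$.

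**Eliminating $\gamma$.** A *pair function* is a function $\alpha\in H_0^1(\Omega\times\Omega)$ with $\alpha(x,y)=\alpha(y,x)$. We identify it with an integral operator and write $P=\alpha\alpha^*$. Then $\bar P=\alpha^*\alpha$.

**Lemma 3.** (i) *If $\Gamma$ is admissible, then $\alpha$ is a pair function and $\gamma\ge P+P^2$.*

(ii) *Every pair function with $\|P\|_{\rm op}\le\frac14$ is the entry $\alpha$ of an admissible state with $\gamma\le P+(1+4\|P\|_{\rm op})^2P^2$.*

*Proof.* (i) Self-adjointness of $\Gamma$ gives $\alpha^*=\bar\alpha$. Testing $\Gamma\ge0$ on the vectors $(f,-\alpha^*f)$ gives
$$\gamma\ge P+\alpha\bar\gamma\alpha^*.$$
Since $\bar\gamma\ge0$, we get $\gamma\ge P$, and hence $\bar\gamma\ge\alpha^*\alpha$. Inserting this in the displayed inequality gives $\gamma\ge P+P^2$.

By $P\le\gamma$, the operator $(1-\Delta_\Omega)^{1/2}\alpha$ is Hilbert–Schmidt. Since the kernel of $\alpha$ is symmetric, its expansion in products of Dirichlet eigenfunctions converges in $H^1_0(\Omega\times\Omega)$.

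(ii) Let $\gamma=\frac12(1-\sqrt{1-4P})$. Then $\gamma=P+\gamma^2$ and $\gamma\alpha=\alpha\bar\gamma$, so $\Gamma$ is an orthogonal projection. It is admissible because $\gamma\le2P$. Inserting this bound in $\gamma=P+\gamma^2$ gives $\gamma\le(1+4\|P\|_{\rm op})P$. Inserting that bound in turn gives the claim. ∎

## 3. The energy of a pair function

For a pair function $\alpha$ set
$$\mathcal E_2=h^{d-4}\Big(\operatorname{Tr}\mathfrak hP+\iint V\Big(\frac{x-y}h\Big)|\alpha|^2\Big),\qquad \mathcal E_4=h^{d-4}\operatorname{Tr}\mathfrak hP^2\ge0 .$$
By Lemma 3(i) and $\mathfrak h\ge0$, every admissible state satisfies
$$h^{d-4}\mathcal E^{\rm BCS}_\mu(\Gamma)\ge\mathcal E_2+\mathcal E_4.\tag{9}$$

We write $\alpha$ in one-particle coordinates and in center-of-mass coordinates:
$$A(y,s)=h^{d-1}\alpha(y+hs,\,y),\qquad \tilde A(X,s)=h^{d-1}\alpha\big(X+\tfrac{hs}2,\,X-\tfrac{hs}2\big).$$
Then we define
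$$\psi(y)=\int a(s)A(y,s)\,ds,\qquad T=h^{-2}\int L[A(y,\cdot)]\,dy .$$
The first change of variables maps $C_c^\infty(\Omega\times\Omega)$ into $C_c^\infty(\Omega\times\mathbb R^d)$. Therefore $A\in H^1_0(\Omega\times\mathbb R^d)$ and **$\psi\in H^1_0(\Omega)$**, whatever the shape of $\Omega$.

**Proposition 4.** *Uniformly over all pair functions,*
$$T=\tfrac14\|\nabla_X\tilde A\|^2+h^{-2}\int L[\tilde A(X,\cdot)]\,dX\ \ge\ \tfrac14\|\nabla_yA\|^2\ \ge\ \tfrac14\|\nabla\psi\|^2,\tag{10}$$
$$\mathcal E_2=T+\iint(W(y)-D)|A|^2=T+\int(W-D)|\psi|^2+O(hT),\tag{11}$$
$$\mathcal E_4=g\int|\psi|^4+O(hT^2),\qquad\|P\|_{\rm op}\le ChT.\tag{12}$$

*Proof of (10).* We have $A(y,s)=\tilde A(y+hs/2,s)$. So $\nabla_y$ corresponds to $\nabla_X$, and $\nabla_s$ corresponds to $\nabla_s+\frac h2\nabla_X$. By the symmetry of $\alpha$, the function $\tilde A$ is even in $s$. Thus $\nabla_s\tilde A$ is odd in $s$ and $\nabla_X\tilde A$ is even in $s$, so the two are orthogonal. Hence
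$$\|\nabla_sA\|^2=\|\nabla_s\tilde A\|^2+\tfrac{h^2}4\|\nabla_X\tilde A\|^2,\qquad\|\nabla_yA\|=\|\nabla_X\tilde A\|.$$
This gives the identity in (10) and, since $L\ge0$, the first inequality.

Write $A(y,s)=\psi(y)a(s)+B(y,s)$, so that $B(y,\cdot)\perp a$. Then $\|\nabla_yA\|^2=\|\nabla\psi\|^2+\|\nabla_yB\|^2$, which gives the second inequality. Together with (6), we also obtain
$$\|\nabla_yB\|^2\le4T,\qquad\|B\|^2+\|\nabla_sB\|^2\le Ch^2T.\tag{13}$$

*Proof of (11).* By the symmetry of $\alpha$ we may replace $W(x)$ by $W(y)$, so
$$\operatorname{Tr}\mathfrak hP=\iint\Big(h^2|\nabla_x\alpha|^2+\big(E_b+h^2(W(y)-D)\big)|\alpha|^2\Big).$$
The substitution $x=y+hs$ gives the first identity. For the second, note that
$$\int|A(y,s)|^2ds=|\psi(y)|^2+\int|B(y,s)|^2ds .$$
Applying (3) to $B(\cdot,s)\in H_0^1(\Omega)$ and then using (13), we get
$$\iint|W(y)-D|\,|B|^2\le C\|\nabla_yB\|\,\|B\|\le ChT.$$

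*Proof of (12).* We work on $L^2(\mathbb R^d)$. The term $\psi(y)a(s)$ in $A$ corresponds to the operator $\alpha_0=h\,\hat a(-ih\nabla)\psi$. Put
$$Z=K^{1/2}\alpha,\qquad Z_0=K^{1/2}\alpha_0=h\,m(-ih\nabla)\psi .$$
By (13),
$$\|Z-Z_0\|^2_{\mathfrak S^2}=h^{2-d}\big(\|\nabla_sB\|^2+E_b\|B\|^2\big)\le Ch^{4-d}T.$$
By (2), (3) and (10),
$$\|Z_0\|_{\mathfrak S^6}\le Ch^{1-d/6}\,T^{1/2}.$$
The same bound holds for $\|Z\|_{\mathfrak S^6}$, because $\|\cdot\|_{\mathfrak S^6}\le\|\cdot\|_{\mathfrak S^2}$ and $2-\frac d2\ge1-\frac d6$ for $d\le3$. In particular,
$$\|P\|_{\rm op}\le E_b^{-1}\|Z\|_{\mathfrak S^6}^2\le ChT.$$

Let $N(Z)=\operatorname{Tr}K^{-1}ZZ^*ZZ^*=\|K^{1/2}P\|_{\mathfrak S^2}^2$. By (5), $\operatorname{Tr}\mathfrak hP^2=(1+O(h))N(Z)$. Replace the four factors $Z$ by $Z_0$ one at a time. Hölder's inequality with exponents $2,6,6,6$ gives
$$|N(Z)-N(Z_0)|\le C\,h^{2-d/2}\,h^{3-d/2}\,T^2=Ch^{5-d}T^2 .$$

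It remains to compute $N(Z_0)=\operatorname{Tr}(Z_0^*Z_0)(\alpha_0^*\alpha_0)$. Let $u$ be the inverse Fourier transform of $m^2\in L^1$. The two factors are Hilbert–Schmidt, with kernels
$$h^{2-d}\,\overline{\psi(x)}\,u\big(\tfrac{x-y}h\big)\,\psi(y)\qquad\text{and}\qquad h^{2-d}\,\overline{\psi(x)}\,(a*a)\big(\tfrac{x-y}h\big)\,\psi(y).$$
With $w=u\cdot(a*a)$ we therefore have
$$N(Z_0)=h^{4-d}\int w(s)\int|\psi(y+hs)|^2|\psi(y)|^2\,dy\,ds .$$
The inner integral differs from $\int|\psi|^4$ by at most
$$2\|\psi(\cdot+hs)-\psi\|\,\|\psi\|_6^3\le Ch|s|T^2.$$
Since $u$ is bounded, (8) gives $\int(1+|s|)|w|<\infty$. Plancherel's formula gives $\int w=(2\pi)^{-d}\int m^2\hat a^2=g$. As $\int|\psi|^4\le CT^2$, these estimates prove (12). ∎

## 4. The lower bound

This section, like the previous two, uses only that $\Omega$ is bounded and open.

**Proposition 5.** *Let $\Gamma$ be admissible with $\mathcal E^{\rm BCS}_\mu(\Gamma)\le h^{4-d}$, and let $\psi\in H_0^1(\Omega)$ be as in Section 3. Then*
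$$h^{d-4}\mathcal E^{\rm BCS}_\mu(\Gamma)\ge\mathcal E^{\rm GP}_D(\psi)-Ch .$$
*The function $\xi$ defined by (1) lies in $H^1_0(\frac{\Omega+\Omega}2\times\mathbb R^d)$ and satisfies $\|\xi\|^2+h^2\|\nabla\xi\|^2\le Ch^{4-d}$.*

*Proof.* By (11), (3) and (10),
$$\mathcal E_2\ge T-C\|\psi\|T^{1/2}-ChT\ge\tfrac12T-C\|\psi\|^2 .$$
So (9) gives $\frac12T+\mathcal E_4\le1+C\|\psi\|^2$, where both terms on the left are nonnegative. By (12),
$$\frac g{|\Omega|}\|\psi\|^4\le g\int|\psi|^4\le\mathcal E_4+ChT^2\le1+C\|\psi\|^2+Ch\big(1+\|\psi\|^4\big).$$
For small $h$ this forces $\|\psi\|\le C$, and hence $T\le C$. Now (9)–(12) give
$$h^{d-4}\mathcal E^{\rm BCS}_\mu(\Gamma)\ge T+U(\psi)-Ch\ge\mathcal E^{\rm GP}_D(\psi)-Ch .$$

Next, $\xi(X,r)=h^{1-d}\tilde B(X,r/h)$, where $\tilde B(X,s)=\tilde A(X,s)-\psi(X)a(s)$. Both terms of $\tilde B$ lie in $H^1_0(\frac{\Omega+\Omega}2\times\mathbb R^d)$. The identity
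$$\tilde B\big(y+\tfrac{hs}2,s\big)=B(y,s)+\big(\psi(y)-\psi(y+\tfrac{hs}2)\big)a(s),$$
together with (13) and (8), gives $\|\tilde B\|\le Ch$. By (10), $\|\nabla_X\tilde B\|\le C$. Since $L[\tilde B(X,\cdot)]=L[\tilde A(X,\cdot)]$, (6) and (10) give
$$\|\nabla_s\tilde B\|^2\le2h^2T+C\|\tilde B\|^2\le Ch^2.$$
Therefore
$$\|\xi\|^2+h^2\|\nabla\xi\|^2=h^{2-d}\big(\|\tilde B\|^2+h^2\|\nabla_X\tilde B\|^2+\|\nabla_s\tilde B\|^2\big)\le Ch^{4-d}.\qquad∎$$

## 5. The upper bound and the proof of Theorem 1

Now let $\Omega$ be Lipschitz, and put $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$. The regularity of $\Omega$ enters only through the next lemma.

**Lemma 6.** *There are $t_0,C>0$ with the following property. For $\phi\in H_0^1(\Omega)$ and $0<t<t_0$ there is $\phi_t\in H^1_0(\Omega)$, vanishing on $\{\delta\le t\}$, such that*
$$\|\phi_t-\phi\|\le Ct\|\nabla\phi\|,\qquad\|\nabla\phi_t\|\le(1+Ct)\|\nabla\phi\|.$$

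*Proof.* Near a boundary point, in suitable coordinates, $\Omega$ is given by $x_d<\Phi(x')$, where $\Phi$ has Lipschitz constant $\Lambda$. Put $v=(1+\Lambda)e_d$. Let $x$ lie in a slightly smaller neighborhood and let $\delta(x)\le t$, with $t$ small. Then some $z$ with $|z-x|\le t$ has $z_d\ge\Phi(z')$. Hence $x_d-\Phi(x')\ge-(1+\Lambda)t$, that is, $x+tv\notin\Omega$.

Cover $\partial\Omega$ by finitely many of the smaller neighborhoods, with vectors $v_1,\dots,v_n$. Choose smooth $\chi_0,\dots,\chi_n\ge0$ with $\sum_j\chi_j=1$ on $\mathbb R^d$, such that $\chi_0$ vanishes near $\partial\Omega$ and $\chi_j$ has compact support in the $j$-th neighborhood for $j\ge1$. Put $v_0=0$ and
$$\phi_t(x)=\sum_j\chi_j(x)\,\phi(x+tv_j).$$
For small $t$ every term vanishes on $\{\delta\le t\}$. The first bound follows from $\phi_t-\phi=\sum_j\chi_j(\phi(\cdot+tv_j)-\phi)$. Since $\sum_j\nabla\chi_j=0$,
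$$\nabla\phi_t=\sum_j\chi_j\,\nabla\phi(\cdot+tv_j)+\sum_j\nabla\chi_j\,\big(\phi(\cdot+tv_j)-\phi\big).$$
The second sum has norm at most $Ct\|\nabla\phi\|$. By convexity, the squared norm of the first sum is at most
$$\sum_j\int\chi_j(x)|\nabla\phi(x+tv_j)|^2dx=\int|\nabla\phi(x)|^2\sum_j\chi_j(x-tv_j)\,dx\le(1+Ct)\|\nabla\phi\|^2.\qquad∎$$

**Proposition 7.** *Fix $M>0$. For small $h$ and all $\phi\in H^1_0(\Omega)$ with $\|\nabla\phi\|\le M$,*
$$h^{d-4}E^{\rm BCS}_\mu\le\mathcal E^{\rm GP}_D(\phi)+C_M\,\omega\,\|\nabla\phi\|^2 .$$

*Proof.* Let $R=2\kappa^{-1}\log(1/h)$ and $t=hR=2\kappa^{-1}\omega$. By (8),
$$\tau:=\int_{|s|>R-1}a^2\le Ch^4 .$$
Let $\theta(s)=\min\{1,(R-|s|)_+\}$, and define $\alpha$ by
$$\tilde A(X,s)=\phi_t(X)\,\theta(s)\,a(s).$$
On the support of $\tilde A$ we have $\delta(X\pm hs/2)\ge t/2$, so $\alpha$ is a pair function. By (7), $L[\theta a]\le\tau$. So (10) and the definition of $\psi$ give
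$$T\le\tfrac14\|\nabla\phi_t\|^2+h^{-2}\tau\|\phi_t\|^2,\qquad\psi=\int\theta(s)a(s)^2\,\phi_t\big(\cdot+\tfrac{hs}2\big)\,ds .$$
In particular $\|\psi-\phi_t\|\le Ch\|\nabla\phi_t\|+\tau\|\phi_t\|$. Lemma 6 now yields
$$T\le\big(\tfrac14+C\omega\big)\|\nabla\phi\|^2,\qquad\|\psi-\phi\|\le C\omega\|\nabla\phi\|.\tag{14}$$

By (12), $\|P\|_{\rm op}\le C_Mh$. Take the state from Lemma 3(ii). Then (11) and (12) give
$$h^{d-4}E^{\rm BCS}_\mu\le\mathcal E_2+(1+C_Mh)\,\mathcal E_4\le T+U(\psi)+C_MhT .$$
Since $\|\nabla\psi\|^2\le4T$, the claim follows from (14) and (4). ∎

**Proof of Theorem 1.**

(b) Since $E^{\rm BCS}_\mu\le0$, the lower bound follows from Proposition 5. By (3),
$$\mathcal E^{\rm GP}_D(\phi)\ge\tfrac18\|\nabla\phi\|^2-C\|\phi\|^2+g|\Omega|^{-1}\|\phi\|^4\ge\tfrac18\|\nabla\phi\|^2-C .$$
So the infimum $E_D^{\rm GP}\le 0$ may be taken over $\|\nabla\phi\|\le M$ for some fixed $M$. Proposition 7 gives the upper bound.

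(c) Combine Proposition 5 with the upper bound in (b).

(a) Take $D=D_c$. By (9), (10) and the first identity in (11), every admissible state satisfies
$$h^{d-4}\mathcal E^{\rm BCS}_\mu(\Gamma)\ge\iint\Big(\tfrac14|\nabla_yA|^2+(W(y)-D_c)|A|^2\Big)dy\,ds\ge0,$$
because $A(\cdot,s)\in H_0^1(\Omega)$ for almost every $s$. The energy is nonincreasing in $\mu$, so $\mu_c(h)\ge-E_b+D_ch^2$.

Conversely, let $\phi$ be a normalized ground state of $-\frac14\Delta_\Omega+W$. For $0<\lambda\le1$ and $D\in[D_c,D_c+1]$, Proposition 7 applied to $\lambda\phi$ gives
$$h^{d-4}E^{\rm BCS}_\mu\le\lambda^2(D_c-D+C\omega)+\lambda^4g\int|\phi|^4 .$$
For $D=D_c+2C\omega$ and small $\lambda$ the right side is negative. Hence $\mu_c(h)\le-E_b+(D_c+2C\omega)h^2$. ∎

## 6. Complement: proof of Theorem 2

The bound of Proposition 5 already has error $O(h)$ on every bounded open set. Only the trial function has to be changed.

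**A trial function without the logarithm.** Suppose that $\phi\in H^1_0(\Omega)$ satisfies
$$\int_{\{\delta\le t\}}\big(|\nabla\phi|^2+t^{-2}|\phi|^2\big)\le C_\phi\,t\qquad\text{for all }t>0.\tag{15}$$
Put $t_s=h(1+|s|)$ and $\eta(X,s)=\min\{1,(\delta(X)/t_s-1)_+\}$, and let
$$\tilde A(X,s)=\eta(X,s)\,\phi(X)\,a(s).$$
On its support $\delta(X\pm hs/2)\ge h$, so this defines a pair function. We have $\eta=1$ where $\delta\ge2t_s$, and $|\nabla_X\eta|+h^{-1}|\nabla_s\eta|\le3/t_s$ almost everywhere. By (10), (7), (15) and (8),
$$T\le\tfrac14\|\nabla\phi\|^2+C\int a(s)^2\int_{\{\delta\le2t_s\}}\big(|\nabla\phi|^2+t_s^{-2}|\phi|^2\big)\,dX\,ds\le\tfrac14\|\nabla\phi\|^2+C_\phi h,$$
$$\|\psi-\phi\|\le\int a(s)^2\big(\|\phi\,1_{\{\delta\le2t_s\}}\|+h|s|\,\|\nabla\phi\|\big)\,ds\le C_\phi h .$$
The construction is linear in $\phi$. So (14), and with it Proposition 7, holds for all $\lambda\phi$ with $0<\lambda\le1$, with $\omega$ replaced by $C_\phi h$.

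**Arbitrary open sets.** Every $\phi\in C_c^\infty(\Omega)$ satisfies (15), and these functions are dense in $H_0^1(\Omega)$. Using them as trial functions in the proof of Theorem 1 gives the errors $o(1)$.

**Lipschitz domains.** It suffices to check (15) for a ground state of $-\frac14\Delta_\Omega+W$ and for a GP minimizer. A minimizer exists by Rellich's theorem, (4) and the coercivity shown above. In both cases the Euler–Lagrange equation and (3) give $\Delta\phi\in L^2(\Omega)$.

Only small $t$ matter in (15). As in [Sa], we compare $\phi$ with its translated version. By Lemma 6,
$$\int_{\{\delta\le t\}}|\nabla\phi|^2\le\|\nabla(\phi_t-\phi)\|^2=\|\nabla\phi_t\|^2-\|\nabla\phi\|^2+2\operatorname{Re}\langle\Delta\phi,\phi_t-\phi\rangle_{L^2(\Omega)}\le C_\phi t .$$
On $\{\delta\le t\}$ we have $\phi=\sum_j\chi_j\big(\phi-\phi(\cdot+tv_j)\big)$. Integrating $\nabla\phi$ along the segments from $x$ to $x+tv_j$ gives
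$$\int_{\{\delta\le t\}}|\phi|^2\le Ct^2\int_{\{\delta\le Ct\}}|\nabla\phi|^2\le C_\phi t^3 .$$
This proves (15).

**Optimality.** Let $\Omega=(0,1)$ and $W=0$, so that $D_c=\pi^2/4$. For any pair function and $|s|>1$, the function $A(\cdot,s)$ vanishes outside an interval of length $1-h$. Put $c=\int_{|s|>1}a^2>0$. By (10) and (13),
$$T\ge D_c\|A\|^2+2hD_c\|A1_{|s|>1}\|^2,\qquad\|A1_{|s|>1}\|^2\ge\tfrac c2\|\psi\|^2-\|B\|^2\ge\tfrac c2\|A\|^2-Ch^2T .$$
Hence $(1+Ch^3)T\ge D_c(1+ch)\|A\|^2$. For $D=D_c(1+ch/2)$ and small $h$, it follows that $\mathcal E_2=T-D\|A\|^2\ge0$. By (9),
$$\mu_c(h)\ge-E_b+D_ch^2+\tfrac c2D_ch^3.\qquad∎$$
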